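\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remarks}{Remarks}

\newcommand{\V}{\mathcal{V}}
\newcommand{\VCat}{\V\text{-}\mathsf{Cat}}
\newcommand{\VMod}{\V\text{-}\mathsf{Mod}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\modto}{\mathrel{\ooalign{$\longrightarrow$\cr\hfil$\circ\mkern3mu$\hfil\cr}}}

\begin{document}

\title[The Extension Theorem as a triangle inequality]{The Extension Theorem for quantale-enriched categories as a triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Akhvlediani, Clementino and Tholen showed that, for a quantale $\V$, every endofunctor $K$ of $\VCat$ has a lax extension $\tilde K$ to $\V$-modules. We prove this theorem from the definitions, without adjunctions or liftings of modules: lax preservation of composition is the triangle inequality for three points of a single $\V$-category. The proof uses one auxiliary $\V$-functor, and a converse shows that the theorem itself forces the existence of a $\V$-functor of this kind. The Gromov structure associated with $K$ follows in a few lines.
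\end{abstract}

\maketitle

\section{Introduction}

Hausdorff's distance compares two subsets of one metric space, while Gromov's compares two spaces that come with no common ambient space (see \cite{BBI}). Following Lawvere's identification of the triangle inequality with the composition law of an enriched category \cite{L}, Akhvlediani, Clementino and Tholen \cite{ACT} carried both notions over to categories enriched in a commutative quantale $\V$. The passage from the first distance to the second rests on their {\em Extension Theorem} \cite[Theorem 1]{ACT}. It lets an arbitrary endofunctor $K$ of $\VCat$ act on the $\V$-modules $\varphi:X\modto Y$, in such a way that
\[
\tilde K\psi\cdot\tilde K\varphi\leq\tilde K(\psi\cdot\varphi).\tag{$*$}
\]
The module $\tilde K\varphi$ is obtained by mapping both $X$ and $Y$ into the presheaf category $\hat X$ and then applying $K$.

The proof in \cite{ACT} first shows that $(-)^*:(\VCat)^{\op}\to\VMod$ has a left adjoint. This adjunction supplies two commutative triangles. Their images under $K$ are converted into equations of modules, and one of these is transposed along an adjunction $f_*\dashv f^*$. Stubbe \cite[Proposition 3.2]{St} gave a second proof, for 2-functors and with a quantaloid in place of $\V$. It uses classifying cotabulations and a lemma on liftings in a quantaloid \cite[Lemma 2.2]{St}. The construction was developed further by Lai and Tholen \cite{LT}. A related extension, with collages in place of presheaves, goes back to Worrell \cite{W}; see also \cite{BKPV}.

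Here we show that none of this calculus of modules is needed. Elements $A\in KX$, $B\in KY$, $C\in KZ$ determine three points $P,Q,R$ of $K\hat X$. The distance from $P$ to $Q$ is $\tilde K\varphi(A,B)$, and the distance from $P$ to $R$ is $\tilde K(\psi\cdot\varphi)(A,C)$. The number $\tilde K\psi(B,C)$ is a bound for the third side. So $(*)$ is the triangle inequality for $P,Q,R$. The argument uses no adjunction between categories or modules, no liftings, no functoriality of $(-)_*$ or $(-)^*$, and no monoidal-closed structure on $\VCat$. Commutativity of $\V$ is not used either.

Section 2 contains the definitions, with all the verifications that the statement requires, and Section 3 contains the proof. In Section 4 we show that its one auxiliary construction cannot be avoided altogether: the validity of $(*)$ for all $K$ is equivalent to the existence of certain $\V$-functors between presheaf categories. In Section 5 we derive the Gromov structure. No result from the literature is used in the proofs.
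\bigskip

\noindent{\em Attribution.} The earlier proofs are not long, and the simplification consists in removing machinery from them, not in a new construction. The $\V$-functor $\hat\varphi$ and the identities (\ref{eq:triangles}) below come from \cite{ACT} and are also used in \cite{St}. The description (\ref{eq:pointwise}) of $\tilde K$ and the computation (\ref{eq:cograph}) appear, in the language of modules, in both papers. What is contributed here is the direct passage from (\ref{eq:triangles}) to $(*)$, the converse in Section 4, and the treatment of isomorphism invariance in Section 5. Results of \cite{ACT} and \cite{St} are numbered as in the arXiv versions.

\section{Quantale-enriched categories and modules}

Let $\V$ be a unital quantale: a complete lattice with a monoid structure $(\otimes,k)$ whose multiplication distributes over all joins on both sides. As in \cite{ACT} we exclude the one-element quantale, so that $k\neq\bot$. Functions with values in $\V$ are compared, joined and multiplied by elements of $\V$ pointwise.

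A {\em $\V$-category} is a set $X$ with ``distances'' $X(x,x')\in\V$ such that
\[
k\leq X(x,x),\qquad X(x,x')\otimes X(x',x'')\leq X(x,x'').
\]
We call the second condition the {\em triangle inequality}, and write $x\leq x'$ when $k\leq X(x,x')$. A {\em $\V$-functor} $f:X\to Y$ is a map with $X(x,x')\leq Y(fx,fx')$. It is {\em fully faithful} if equality always holds. The category of $\V$-categories and $\V$-functors is $\VCat$.

A {\em $\V$-module} $\varphi:X\modto Y$ is a function $X\times Y\to\V$ with
\begin{equation}\label{eq:module}
X(x',x)\otimes\varphi(x,y)\leq\varphi(x',y),\qquad
\varphi(x,y)\otimes Y(y,y')\leq\varphi(x,y').
\end{equation}
Its composite with $\psi:Y\modto Z$ is
\[
(\psi\cdot\varphi)(x,z)=\bigvee_{y\in Y}\varphi(x,y)\otimes\psi(y,z),
\]
which satisfies (\ref{eq:module}) by distributivity. A $\V$-functor $f:X\to Y$ gives the modules
\[
f_*(x,y)=Y(fx,y),\qquad f^*(y,x)=Y(y,fx).
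\]
The modules are the morphisms of $\VMod$, with identities $1_X^*$. For $\varphi:X\modto Y$ and $g:Z\to Y$ we have
\begin{equation}\label{eq:substitution}
(g^*\cdot\varphi)(x,z)=\bigvee_{y\in Y}\varphi(x,y)\otimes Y(y,gz)=\varphi(x,gz),
\end{equation}
since each term is at most $\varphi(x,gz)$ by (\ref{eq:module}), and the term with $y=gz$ is at least $\varphi(x,gz)$.

A {\em presheaf} on $X$ is a function $s:X\to\V$ with $X(x',x)\otimes s(x)\leq s(x')$. For presheaves $s,t$, let $\hat X(s,t)$ be the join of all $v\in\V$ with $s\otimes v\leq t$. By distributivity,
\begin{equation}\label{eq:hom}
v\leq\hat X(s,t)\iff s\otimes v\leq t.
\end{equation}
This makes the set $\hat X$ of presheaves a $\V$-category, because $s\otimes k=s$, and because $s\otimes v\leq t$ and $t\otimes w\leq r$ give $s\otimes v\otimes w\leq r$. The two conditions (\ref{eq:module}) say precisely that
\[
\yy_\varphi:Y\to\hat X,\qquad y\mapsto\varphi(-,y),
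\]
takes values in $\hat X$ and is a $\V$-functor. For $\varphi=1_X^*$ this is the Yoneda functor $\yy_X:X\to\hat X$. It is fully faithful: if $X(-,x)\otimes v\leq X(-,x')$, then evaluation at $x$ gives $v\leq X(x,x')$.

\section{The Extension Theorem}

Let $K:\VCat\to\VCat$ be a functor. For $\varphi:X\modto Y$ one puts
\[
\tilde K\varphi=(K\yy_\varphi)^*\cdot(K\yy_X)_*:KX\modto KY.
\]
By (\ref{eq:substitution}), the values of this module are distances in $K\hat X$:
\begin{equation}\label{eq:pointwise}
\tilde K\varphi(A,B)=K\hat X\big(K\yy_X(A),\,K\yy_\varphi(B)\big)\qquad(A\in KX,\ B\in KY).
\end{equation}

\begin{theorem}[Extension Theorem]\label{thm:extension}
For every functor $K:\VCat\to\VCat$, the assignments $X\mapsto KX$ and $\varphi\mapsto\tilde K\varphi$ form a lax functor $\VMod\to\VMod$; that is,
\[
1_{KX}^*\leq\tilde K(1_X^*)\quad\text{and}\quad\tilde K\psi\cdot\tilde K\varphi\leq\tilde K(\psi\cdot\varphi)
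\]
for all $\varphi:X\modto Y$ and $\psi:Y\modto Z$. One has $(Kf)^*\leq\tilde K(f^*)$ for every $\V$-functor $f$, with equality if $K$ preserves fully faithful $\V$-functors.
\end{theorem}

\begin{proof}
Define $\hat\varphi:\hat Y\to\hat X$ by $\hat\varphi(s)=\bigvee_{y}\varphi(-,y)\otimes s(y)$, which is a presheaf by (\ref{eq:module}). If $s\otimes v\leq t$, then $\hat\varphi(s)\otimes v\leq\hat\varphi(t)$, so $\hat\varphi$ is a $\V$-functor by (\ref{eq:hom}). The definition of $\psi\cdot\varphi$, and its special case $1_Y^*\cdot\varphi=\varphi$, read
\begin{equation}\label{eq:triangles}
\hat\varphi\,\yy_\psi=\yy_{\psi\cdot\varphi},\qquad\hat\varphi\,\yy_Y=\yy_\varphi.
\end{equation}
Given $A\in KX$, $B\in KY$ and $C\in KZ$, consider the points
\[
P=K\yy_X(A),\qquad Q=K\yy_\varphi(B),\qquad R=K\yy_{\psi\cdot\varphi}(C)
\]
of $K\hat X$. The $\V$-functor $K\hat\varphi$ sends $K\yy_Y(B)$ to $Q$ and $K\yy_\psi(C)$ to $R$, so that $\tilde K\psi(B,C)\leq K\hat X(Q,R)$. Hence
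\[
\tilde K\varphi(A,B)\otimes\tilde K\psi(B,C)\leq K\hat X(P,Q)\otimes K\hat X(Q,R)\leq K\hat X(P,R)=\tilde K(\psi\cdot\varphi)(A,C),
\]
and the join over $B$ gives $(*)$.

For $f:X\to Y$ we have $\yy_{f^*}=\yy_Yf$, since both send $x$ to $Y(-,fx)$. Therefore
\begin{equation}\label{eq:cograph}
(Kf)^*(B,A)=KY\big(B,Kf(A)\big)\leq K\hat Y\big(K\yy_Y(B),K\yy_Y(Kf(A))\big)=\tilde K(f^*)(B,A),
\end{equation}
with equality when $K\yy_Y$ is fully faithful. The case $f=1_X$ is the unit inequality.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The hypothesis for equality is also necessary. If equality holds for all identities, then every $K\yy_X$ is fully faithful by (\ref{eq:cograph}); this is the criterion used in \cite{St,LT}. Now let $f:X\to Y$ be fully faithful, so that $\yy_{f_*}f=\yy_X$. Then
\[
KY\big(Kf(A),Kf(A')\big)\leq K\hat X\big(K\yy_X(A),K\yy_X(A')\big)=KX(A,A'),
\]
and $Kf$ is fully faithful.

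\item As in \cite{ACT}, ``lax functor'' refers to the two inequalities in Theorem \ref{thm:extension}. If $K$ preserves the pointwise order of $\V$-functors, as is assumed in \cite{St}, then $\tilde K$ is moreover monotone. Indeed, $\varphi\leq\varphi'$ gives $K\yy_\varphi(B)\leq K\yy_{\varphi'}(B)$, and the triangle inequality applies to (\ref{eq:pointwise}).

For arbitrary $K$ monotonicity is false. Take $\V=\two=(\{\bot<\top\},\wedge,\top)$, so that $\V$-categories are preordered sets, and let $K$ reverse the order. If $X=\{x,x'\}$ is discrete and $Y=\{*\}$, then $\tilde K\varphi(x,*)=\top$ precisely when $\varphi(x',*)=\bot$.
\end{enumerate}
\end{remarks}

\section{A converse}

Since $K$ is arbitrary, one expects a distance in $K\hat Y$ to bound a distance in $K\hat X$ only by way of a $\V$-functor $\hat Y\to\hat X$. The next theorem confirms this.

\begin{theorem}\label{thm:converse}
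For $\V$-modules $\varphi:X\modto Y$, $\psi:Y\modto Z$ and $\chi:X\modto Z$, the following are equivalent:
\begin{itemize}
\item[(i)] $\tilde K\psi\cdot\tilde K\varphi\leq\tilde K\chi$ for every functor $K:\VCat\to\VCat$;
\item[(ii)] there are $\V$-functors $g:\hat X\to\hat X$ and $h:\hat Y\to\hat X$ with
\[
g\,\yy_X=\yy_X,\qquad g\,\yy_\varphi=h\,\yy_Y,\qquad h\,\yy_\psi=\yy_\chi.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Assume (ii), and put $P=K\yy_X(A)$, $Q=K(g\yy_\varphi)(B)$ and $R=K\yy_\chi(C)$. Applying $Kg$ and $Kh$ gives $\tilde K\varphi(A,B)\leq K\hat X(P,Q)$ and $\tilde K\psi(B,C)\leq K\hat X(Q,R)$. The triangle inequality yields (i).

Assume (i), and write $(X_0,X_1,X_2)=(X,Y,Z)$. For a $\V$-category $W$, let $KW$ be the set of pairs $(i,p)$ with $i\in\{0,1,2\}$ and $p:X_i\to W$ a $\V$-functor. Give it the preorder generated by
\[
(0,g\yy_X)\leq(1,g\yy_\varphi),\qquad(1,h\yy_Y)\leq(2,h\yy_\psi),
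\]
for all $\V$-functors $g:\hat X\to W$ and $h:\hat Y\to W$. We regard $KW$ as a $\V$-category, with distance $k$ from $P$ to $Q$ if $P\leq Q$, and $\bot$ otherwise. For $f:W\to W'$, the map $Kf(i,p)=(i,fp)$ preserves the generating pairs, so $K$ is an endofunctor of $\VCat$.

Let $A=(0,1_X)$, $B=(1,1_Y)$ and $C=(2,1_Z)$. The generating pairs with $g=1_{\hat X}$ and $h=1_{\hat Y}$ show that $\tilde K\varphi(A,B)=k=\tilde K\psi(B,C)$. Hence $k\leq\tilde K\chi(A,C)$ by (i). As $k\neq\bot$, this means $(0,\yy_X)\leq(2,\yy_\chi)$ in $K\hat X$. Each generating pair raises the first coordinate by one, so this inequality is a chain of exactly two generating pairs:
\[
(0,\yy_X)=(0,g\yy_X)\leq(1,g\yy_\varphi)=(1,h\yy_Y)\leq(2,h\yy_\psi)=(2,\yy_\chi).
\]
This is (ii).
\end{proof}

Thus the inequality $(*)$, for all $K$, is equivalent to statement (ii) with $\chi=\psi\cdot\varphi$, in which $K$ does not occur. Any proof of the Extension Theorem therefore also establishes the existence of such a pair $(g,h)$. The proof in Section 3 writes one down, with $g$ the identity and $h=\hat\varphi$, and then uses the triangle inequality once.

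\section{The Gromov structure}

Let $K:\VCat\to\VCat$ be a functor, and suppose that an element $p_X\in KX$ has been chosen for each $\V$-category $X$. Put
\[
GK(X,Y)=\bigvee_{\varphi:X\modto Y}\tilde K\varphi(p_X,p_Y).
\]

\begin{theorem}\label{thm:gromov}
$GK$ makes the class of all $\V$-categories a large $\V$-category. If $p_Y\leq Kf(p_X)$ in $KY$ for every isomorphism $f:X\to Y$, then $GK(X,Y)$ depends only on the isomorphism classes of $X$ and $Y$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:extension} we have $k\leq\tilde K(1_X^*)(p_X,p_X)\leq GK(X,X)$ and
\[
\tilde K\varphi(p_X,p_Y)\otimes\tilde K\psi(p_Y,p_Z)\leq\tilde K(\psi\cdot\varphi)(p_X,p_Z)\leq GK(X,Z).
\]
Taking joins over $\varphi$ and $\psi$ gives the triangle inequality. For an isomorphism $f:X\to Y$, the hypothesis and (\ref{eq:cograph}) give
\[
k\leq(Kf)^*(p_Y,p_X)\leq\tilde K(f^*)(p_Y,p_X)\leq GK(Y,X).
\]
Likewise $f^{-1}$ gives $k\leq GK(X,Y)$. By the triangle inequality, $X$ and $Y$ then have the same distances to and from every $Z$.
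\end{proof}

\begin{remarks}
\begin{enumerate}
\item Let $\V$ be commutative. The Hausdorff functor $H$ assigns to $X$ its powerset, with
\[
HX(A,B)=\bigwedge_{x\in A}\bigvee_{y\in B}X(x,y),
\]
and acts on $\V$-functors by direct image. In \cite[Theorem 4]{ACT} the Gromov structure is stated for {\em subliftings}, with $p_X=X$. These are the functors $K$ for which $X\in KX\subseteq HX$, the inclusions are $\V$-functors, and $f(A)\leq Kf(A)$ in $HY$ for all $f:X\to Y$ and $A\in KX$. The hypothesis of Theorem \ref{thm:gromov} holds if $KY$ always carries the structure induced from $HY$. It also holds if $Kf(X)=Y$ for all isomorphisms $f$, as is the case for the examples $H$, $H_\Downarrow$ and $H^s$ of \cite{ACT}.

\item For a general sublifting, invariance under isomorphism does need such a hypothesis. Let $\V=\two$ and fix one chain $D=\{0<1\}$. Let $\sigma_D$ be the permutation of $HD$ that exchanges $D$ and $\{1\}$, and let $\sigma_X$ be the identity of $HX$ for all $X\neq D$. Let $KX$ be the powerset of $X$ with the discrete order, and put $Kf=\sigma_Y\circ Hf\circ\sigma_X$. Since each $\sigma_X$ is an involution with $A\leq\sigma_XA\leq A$ in $HX$, this is a sublifting.

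Let $E=\{*\}$ and let $D'\neq D$ be a copy of $D$. For the constant module $\top:D\modto E$ we have $K\yy_D(D)=\{\yy_D(1)\}=K\yy_\top(E)$, so $GK(D,E)=\top$. But $K\yy_{D'}(D')$ has two elements, while every $K\yy_\varphi(E)$ has one. So $GK(D',E)=\bot$.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{9}

\bibitem{ACT} A.\ Akhvlediani, M.M.\ Clementino and W.\ Tholen, On the categorical meaning of Hausdorff and Gromov distances, I, {\em Topology Appl.} {\bf 157} (2010) 1275--1295; arXiv:0901.0618.

\bibitem{BKPV} M.\ B\'{\i}lkov\'a, A.\ Kurz, D.\ Petri\c{s}an and J.\ Velebil, Relation lifting, with an application to the many-valued cover modality, {\em Log.\ Methods Comput.\ Sci.} {\bf 9}(4:8) (2013) 1--48; arXiv:1307.4682.

\bibitem{BBI} D.\ Burago, Y.\ Burago and S.\ Ivanov, {\em A Course in Metric Geometry}, Amer.\ Math.\ Soc., Providence, RI, 2001.

\bibitem{LT} H.\ Lai and W.\ Tholen, Monads on $\mathcal Q$-$\mathbf{Cat}$ and their lax extensions to $\mathcal Q$-$\mathbf{Dist}$, {\em J.\ Pure Appl.\ Algebra} {\bf 222} (2018) 2143--2163; arXiv:1609.03214.

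\bibitem{L} F.W.\ Lawvere, Metric spaces, generalized logic, and closed categories, {\em Rend.\ Sem.\ Mat.\ Fis.\ Milano} {\bf 43} (1973) 135--166.

\bibitem{St} I.\ Stubbe, `Hausdorff distance' via conical cocompletion, {\em Cah.\ Topol.\ G\'eom.\ Diff\'er.\ Cat\'eg.} {\bf 51} (2010) 51--76; arXiv:0903.2722.

\bibitem{W} J.\ Worrell, Coinduction for recursive data types: partial orders, metric spaces and $\Omega$-categories, {\em Electron.\ Notes Theor.\ Comput.\ Sci.} {\bf 33} (2000) 337--356.

\end{thebibliography}
\end{document}
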